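\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Rcut}{\mathcal{R}_{\mathrm{cut}}}
\newcommand{\Rsum}{R_{\mathrm{sum}}}

\begin{document}

\title{Capacity Region of Multi-source Linear Finite-field Relay Networks With Many Hops or Uniform Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ unicast sessions that share a layered linear finite-field relay network with fading. Jeon and Chung found the sum capacity when the channels are uniformly distributed and the layer sizes satisfy a bottleneck condition. We determine the entire capacity region for much larger classes of networks. Our main result allows arbitrary layer sizes and a different distribution on every link. If each link is on with probability at least $\epsilon$ and no layer has more than $K_{\max}$ nodes, then the capacity region equals the cut-set region as soon as there are $33K_{\max}^4/\epsilon$ hops. The proof shows that linear operations at individual relays can remove all interference without any loss of rate. For identically distributed links and layers of equal size, $4K+6$ hops suffice. For uniform channels, two hops suffice, whatever the layer sizes. We also show that the depth condition cannot be dropped for non-uniform channels, and that its order $1/\epsilon$ is optimal for networks of bounded width.
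\end{abstract}

\section{Introduction}
A single session in a linear finite-field relay network can always achieve the cut-set bound \cite{ADT}. With several unicast sessions, each destination must also get rid of the other sessions' signals. The cut-set bound is then often loose, and capacity regions are known only in special cases such as \cite{WKT}.

Jeon and Chung \cite{JC09,JC13} studied layered binary networks with $M$ hops whose links are switched on at random. Their relays wait for channel instances whose product is the identity. They assume that all links are on with the same probability $p$, and that the network has a \emph{minimum-dimensional bottleneck-hop}: the channel matrix of least average rank fits, up to transposition, inside that of every hop. Their symmetric rate meets the cut-set bound when every effective channel $\mb G$ is exactly as likely as $\mb G^{1-M}$. This gives the sum capacity for $p=1/2$. They also settle some $2$-$2$-$2$ networks. To our knowledge, these are the strongest multihop capacity results for this model.

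Channel pairing was later carried over to Gaussian networks \cite{JCJ,JWG}. For generic Gaussian channels, two hops give $K$ degrees of freedom \cite{SA12}, and conditions for two sessions to reach the min-cut in rank-deficient networks appear in \cite{SKJ}. Zero-forcing by scalar relay gains in several layers is studied in \cite{Wagner}. Binary channel gains are not generic, and in static finite-field networks the cut-set bound can fail for two hops \cite{SA14}.

Our starting point is that relays need not rely on the channel to supply an inverse. Suppose that each of three hops has the matrix $\mb G=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. Plain forwarding leaves interference, because $\mb G^3=\mb G$. Now read pairs of bits as elements of $\F_4$, and let the second receiver of each hop multiply its signal by a primitive cube root of unity $\omega$. The transfer matrix becomes $\left[\begin{smallmatrix}1&1\\0&\omega\end{smallmatrix}\right]^3=\mb I$. We show that local operations can do the same for arbitrary channels. The essential point is that the number of hops required does not grow with the number of symbols processed together.

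We prove that the capacity region equals the cut-set region in three cases.
\begin{itemize}
\item The layer sizes and link probabilities are arbitrary, and there are enough fully connected hops (Theorem \ref{THM:deep} and Corollary \ref{CO:deep}).
\item The layer sizes are arbitrary, $p=1/2$, and $M\geq2$ (Theorem \ref{THM:uniform}). This contains \cite[Corollary 1]{JC09}, removes its bottleneck condition, and extends it from the sum capacity to the whole region.
\item Every layer has $K$ nodes, $p$ is arbitrary, and $M\geq4K+6$ (Theorem \ref{THM:equal}).
\end{itemize}
Proposition \ref{PR:depth} shows that a depth condition is necessary in the first and third cases.

\section{System Model}
\subsection{Linear Finite-field Relay Networks}
We use the model of \cite{JC09}. There are $M+1$ layers, and layer $m$ has $K_m$ nodes. The first layer holds the $K=K_1$ sources and the last holds their $K_{M+1}=K$ destinations. The largest and smallest layer sizes are $K_{\max}$ and $K_{\min}$. Hop $m$ connects the transmitters (Txs) in layer $m$ to the receivers (Rxs) in layer $m+1$ through
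\begin{equation}
\mb y_m[t]=\mb H_m[t]\,\mb x_m[t],\qquad \mb H_m[t]\in\F_2^{K_{m+1}\times K_m}.
\end{equation}
The $(j,i)$ entry of $\mb H_m[t]$ equals one with probability $p_{j,i,m}$, independently over links and time. We write $\mb H_m$ for a matrix with this distribution, and set
\[
\epsilon_m=\min_{i,j}p_{j,i,m}.
\]
The nodes of hop $m$ learn the channels of hops $1,\dots,m$ causally. Our schemes need only the current channel of the hop itself. Our upper bounds hold even if all nodes know all channels in advance.

\subsection{Problem Statement}
Source $k$ has a uniform message $W_k$ of $nR_k$ bits, and the messages are independent. In a code of length $n$, a source's inputs depend on its message, a relay's inputs depend on its past outputs, and destination $k$ estimates $W_k$ from its outputs. All these functions may use the node's channel knowledge. A vector $R=(R_1,\dots,R_K)$ is achievable if all error probabilities can be driven to zero as $n\to\infty$. The capacity region $\mc C$ is the closure of the set of achievable vectors. The sum capacity is the maximum of $\Rsum=\sum_kR_k$ over $\mc C$.

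\subsection{Notations}
For a set $\mc S$ of sessions, let $R(\mc S)=\sum_{k\in\mc S}R_k$. The submatrix of $\mb H$ with rows $\mc B$ and columns $\mc A$ is $\mb H(\mc B,\mc A)$. For a matrix partitioned by nodes, the same notation selects blocks, and a subscript $ji$ selects a single block. The algebraic closure of $\F_2$ is $\bar\F_2$, and ``open'' refers to the Zariski topology. The term $O(1)$ is bounded as $n\to\infty$ for a fixed network.

Let $\rho_p(a,b)=\rho_p(b,a)$ be the average rank of an $a\times b$ matrix with independent Bernoulli$(p)$ entries. The rank of a set of columns is monotone and submodular, so $\rho_p$ is nondecreasing and concave in each argument.

\section{Cut-set Upper Bound}
A cut $\Omega=(\Omega_1,\dots,\Omega_{M+1})$ consists of a subset of each layer. Its value is
\[
c(\Omega)=\sum_{m=1}^M\E\rank\mb H_m(\Omega_{m+1}^c,\Omega_m).
\]
Identifying sources and destinations with their session indices, we define the cut-set region
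\begin{equation}
\Rcut=\{R\geq0:\ R(\Omega_1\setminus\Omega_{M+1})\leq c(\Omega)\text{ for every cut }\Omega\}.
\end{equation}
The following bound is standard; see \cite[Theorem 1]{JC13}.

\begin{theorem}\label{THM:cut}
Every network satisfies $\mc C\subseteq\Rcut$.
\end{theorem}
\begin{IEEEproof}
Condition on the channels and on the messages outside $\Omega_1$. The contributions of the nodes in $\Omega_m$ to the outputs in $\Omega_{m+1}^c$, over all $m$ and $t$, have entropy at most $nc(\Omega)$. Layer by layer, they determine the signals of all nodes outside $\Omega$. They therefore determine the estimates of the messages in $\Omega_1\setminus\Omega_{M+1}$, and Fano's inequality gives the bound.
\end{IEEEproof}

The region takes a simple form when the links within each hop are identically distributed. A similar reduction to cuts between layers is used for Gaussian networks in \cite{KOE}.

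\begin{lemma}\label{LEM:explicit}
Let $M\geq2$ and $p_{j,i,m}=p_m$, and put $C^*=\min_m\rho_{p_m}(K_m,K_{m+1})$. Then $\Rcut$ is the set of $R\geq0$ with
\begin{equation}\label{EQ:explicit}
\Rsum\leq C^*,\qquad R(\mc S)\leq\min\{\rho_{p_1}(|\mc S|,K_2),\ \rho_{p_M}(|\mc S|,K_M)\}\quad\text{for all }\mc S.
\end{equation}
Its largest sum-rate is $C^*$.
\end{lemma}
\begin{IEEEproof}
The constraints in (\ref{EQ:explicit}) come from three kinds of cuts: the first $m$ layers, the sources in $\mc S$, and all nodes except the destinations in $\mc S$.

Conversely, fix $\Omega_1$ and $\Omega_{M+1}$, and let $\mc S=\Omega_1\setminus\Omega_{M+1}$. The value $c(\Omega)$ is concave in each $|\Omega_m|$, so it is minimized by a cut in which each of $\Omega_2,\dots,\Omega_M$ is empty or full. If $\Omega_2$ is empty, then $c(\Omega)\geq\rho_{p_1}(|\mc S|,K_2)$. If $\Omega_M$ is full, then $c(\Omega)\geq\rho_{p_M}(|\mc S|,K_M)$. Otherwise some full layer is followed by an empty one, and $c(\Omega)\geq C^*$.

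Finally, concavity shows that $R_1=\dots=R_K=C^*/K$ satisfies (\ref{EQ:explicit}).
\end{IEEEproof}

\section{Transmission Scheme}
We first reduce the fading network to a static one. We then build schemes for identically distributed links, and finally for general networks. The last two subsections are independent of each other.

\subsection{Block Markov Encoding and Relaying}
An \emph{$n$-frame} is a static network in which hop $m$ consists of at most $n\Pr(\mb H_m=\mb H)$ parallel uses of each instance $\mb H$. In a \emph{linear scheme} over $\F_Q$, where $Q=2^s$, the signals of a frame lie in $\F_Q$ and each node applies a linear map to its own symbols. The next lemma is the block Markov argument of \cite{JC09}, combined with a field extension.

\begin{lemma}\label{LEM:frame}
If a linear scheme on an $n$-frame delivers $d_k$ symbols from source $k$ to destination $k$ for every $k$, then $(d_1/n,\dots,d_K/n)\in\mc C$.
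\end{lemma}
\begin{IEEEproof}
Fix a basis of $\F_Q$ over $\F_2$. A binary matrix acts on each coordinate separately, so $s$ time slots with instance $\mb H$ implement one use of $\mb H$ over $\F_Q$.

Take $B+M-1$ sub-blocks of length $n_B$ and send $B$ batches, with hop $m$ handling batch $b$ during sub-block $b+m-1$. A batch consists of $\lfloor(1-\delta)n_B/(ns)\rfloor$ copies of the scheme. It needs at most $(1-\delta)n_B\Pr(\mb H_m=\mb H)$ slots with instance $\mb H$ at hop $m$, which the nodes fill in a prearranged order as they occur. By the law of large numbers, enough slots occur in all sub-blocks with probability tending to one as $n_B\to\infty$. The rate of session $k$ tends to $(1-\delta)\frac{B}{B+M-1}\frac{d_k}{n}$. Now let $B\to\infty$ and $\delta\to0$.
\end{IEEEproof}

\subsection{Networks With Identically Distributed Links}
In this subsection $p_{j,i,m}=p$. We refine the random node selection of \cite{JC09} so that it serves unequal rates and can be used for routing.

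\subsubsection{Selection of transmit and receive nodes}
An \emph{$r$-tuple} is an ordered list of $r\geq0$ distinct nodes of one layer. A \emph{mode} of size $r$ is a triple $(\mc A,\mc B,\mb G)$ consisting of an $r$-tuple of Txs, an $r$-tuple of Rxs, and a matrix $\mb G\in\GL_r(\F_2)$. Hop $m$ \emph{supports} a random mode if the mode can be coupled with $\mb H_m$ so that $\mb G=\mb H_m(\mc B,\mc A)$ always. When only the nodes of $\mc A$ transmit, the nodes of $\mc B$ then receive through $\mb G$.

A \emph{plan} for a set of hops is a finitely valued random variable that specifies a supported mode for each of them. To execute a plan, append to it the instances $\mb H_m$ drawn from the couplings, and use each outcome $\lfloor n\Pr(\text{outcome})\rfloor$ times. This fits in an $n$-frame.

\begin{lemma}\label{LEM:modes}
Consider a hop with $a$ Txs, $b$ Rxs, and channel $\mb H$.
\begin{enumerate}
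\item[(i)] Let $r\geq0$ be a random integer that is stochastically dominated by $\rank\mb H$. The hop supports a mode of size $r$ in which $(\mc A,\mc B)$ is uniform given $(r,\mb G)$.
\item[(ii)] Let $J\leq a$ and $L\leq b$, and let $R\in\mathbb R_+^a$ satisfy $R(\mc S)\leq\rho_p(\min\{|\mc S|,J\},L)$ for all $\mc S$. The hop supports a mode in which $\Pr(k\in\mc A)=R_k$ for all $k$, and $\mc B$ is uniform given $(\mc A,\mb G)$. The distribution of $\mc A$ does not depend on $b$. Its size $r$ is stochastically dominated by the rank of an $L\times J$ Bernoulli$(p)$ matrix.
\end{enumerate}
If $p=1/2$, then in both cases $\mb G$ is uniform on $\GL_r(\F_2)$ given $(\mc A,\mc B)$.
\end{lemma}
\begin{IEEEproof}
(i) Draw $r\leq\rank\mb H$ in a way that depends on $\mb H$ only through its rank. Draw $\mc A$ uniformly among the $r$-tuples of independent columns. Then draw $\mc B$ uniformly among the tuples that make $\mb H(\mc B,\mc A)$ invertible. Relabeling the Txs and the Rxs preserves the joint distribution, leaves $\mb G$ unchanged, and acts transitively on pairs of $r$-tuples. Hence $(\mc A,\mc B)$ is uniform given $(r,\mb G)$.

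(ii) The bound on $R(\mc S)$ is a polymatroid rank function. Every point of a polymatroid is dominated by a convex combination of its greedy vertices \cite{Edmonds}. Here a greedy vertex gives $\rho_p(s,L)-\rho_p(s-1,L)$ to the $s$-th member of some $J$-tuple, and zero to the other Txs.

Draw a $J$-tuple with the weights of this combination, and a uniform set of $L$ Rxs, both independently of $\mb H$. In the resulting $L\times J$ submatrix, mark each column that is not in the span of the earlier ones. Column $k$ is marked with some probability $R_k'\geq R_k$. Form $\mc A$ by keeping each marked column $k$ independently with probability $R_k/R'_k$. Then draw $\mc B$ as in (i), within the $L$ chosen Rxs. Relabeling the Rxs shows that $\mc B$ is uniform given $(\mc A,\mb G)$.

Now let $p=1/2$. In case (ii), condition on the $L$ chosen Rxs and delete the other rows. In both cases the choice of $\mc A$ depends on $\mb H$ only through its kernel. Left multiplication by an invertible matrix preserves the kernel and the distribution of $\mb H$. So, given $\mc A$, the selected columns form a uniform matrix of full column rank $r$. Right multiplication of this matrix by an element of $\GL_r(\F_2)$ preserves its distribution and the set of admissible tuples $\mc B$. Hence $\mb G$ is uniform given $(\mc A,\mc B)$.
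\end{IEEEproof}

By transposition, a hop with $b$ Txs and $a$ Rxs supports the \emph{reversed} mode $(\mc B,\mc A,\mb G^T)$.

\subsubsection{Construction of interference-free links}
\begin{definition}
Hops $m,\dots,m'-1$ provide \emph{pipes of total rate $C$} if, on an $n$-frame, a linear scheme simultaneously delivers $nC/(K_mK_{m'})-O(1)$ separate symbols from each node of layer $m$ to each node of layer $m'$.
\end{definition}

If two adjacent runs of hops provide pipes of total rate $C$, so does their union: divide the traffic of each pair of end nodes evenly among the nodes of the common layer.

\begin{lemma}\label{LEM:pipes}
\begin{enumerate}
\item[(i)] If $p=1/2$, any two consecutive hops provide pipes whose total rate is the smaller of their average ranks.
\item[(ii)] If every layer has $K$ nodes and $K'\geq K$ is odd, any $2K'$ consecutive hops provide pipes of total rate $\rho_p(K,K)$.
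\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In both cases the plan draws a size $r$ and then an independent uniform $r$-tuple in each layer. We arrange for the transfer matrix from the first tuple to the last to be $\mb I$. The $s$-th node of the first tuple then delivers one symbol to the $s$-th node of the last. By uniformity, this gives pipes of total rate $\E r$.

(i) The two hops share a layer, so one channel matrix fits inside the transpose of the other. Let $r$ be distributed as the rank of the smaller one. Use the matrices $\mb G$ and $\mb G^{-1}$, where $\mb G$ is uniform on $\GL_r(\F_2)$. Both modes are supported by Lemma \ref{LEM:modes}(i).

(ii) Draw $(r,\mb G)$ from Lemma \ref{LEM:modes}(i) with $r=\rank\mb H$. Use $\mb G$ and $\mb G^T$ on alternate hops, the latter being supported by reversal. Receivers can scale their symbols, so it suffices to find diagonal matrices $\mb D,\mb D'$ over $\bar\F_2$ with
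\begin{equation}\label{EQ:root}
(\mb D'\mb G^T\mb D\mb G)^{K'}=\mb I.
\end{equation}
There are finitely many $\mb G$, so all the scalars will lie in one finite field.

Let $\mb P=\mb G^T\mb D\mb G$. By the Cauchy--Binet formula,
\[
\det\mb P(\mc S,\mc S)=\sum_{|\mc T|=|\mc S|}\big(\det\mb G(\mc T,\mc S)\big)^2\prod_{i\in\mc T}D_{ii}.
\]
This is a nonzero polynomial in $\mb D$, because the columns of $\mb G$ are independent. Choose $\mb D$ so that every principal minor of $\mb P$ is nonzero.

The spectrum of $\mb D'\mb P$ can now be prescribed freely. This is Friedland's theorem \cite{Friedland}, and we include a proof that is valid over $\bar\F_2$. The coefficients of the characteristic polynomial are the forms
\[
e_s(\mb D')=\sum_{|\mc S|=s}\det\mb P(\mc S,\mc S)\prod_{i\in\mc S}D'_{ii},\qquad s=1,\dots,r.
\]
If $\mb D'$ has exactly $s\geq1$ nonzero entries, then $e_s(\mb D')\neq0$. For any target values $c_s$, the $r$ homogeneous equations $e_s(\mb D')=c_sz^s$ in $r+1$ unknowns have a nonzero solution. By the previous observation $z\neq0$, so we can scale to $z=1$.

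Since $K'$ is odd and $K'\geq r$, we may prescribe $r$ distinct $K'$-th roots of unity as the eigenvalues. Then $\mb D'\mb P$ is diagonalizable and (\ref{EQ:root}) holds.
\end{IEEEproof}

\subsection{General Multihop Networks}\label{SEC:general}
Now let the $p_{j,i,m}$ be arbitrary. Fix a nonzero $R\in\Rcut$, a number $\delta\in(0,1)$, and a large $n$. Put
\[
d_k=\lfloor(1-\delta)nR_k\rfloor,\qquad N=\sum_kd_k.
\]
We first carry $N$ symbols through the network invertibly, ignoring interference. We then show that local operations along a sufficiently long run of hops produce almost every $N\times N$ transfer matrix. As in \cite{KM}, we view the transfer matrix as a polynomial in the local coefficients.

\subsubsection{Balancing the flow at each node}
Use the frame with $\lfloor n\Pr(\mb H_m=\mb H)\rfloor$ copies of each instance. Hop $m$ becomes a block matrix $\bar{\mb H}_m$, whose block $ji$ is diagonal and lists the gains of the link from $i$ to $j$. Let $\nu_m$ be the smallest rank of these blocks. Then
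\begin{equation}\label{EQ:frame}
\nu_m\geq n\epsilon_m-O(1),\qquad
\bar c(\Omega):=\sum_m\rank\bar{\mb H}_m(\Omega^c_{m+1},\Omega_m)\geq nc(\Omega)-O(1).
\end{equation}
We use the single-commodity flow theorem of Tabatabaei Yazdi and Savari.

\begin{lemma}[{\cite[Section 3]{YS}}]\label{LEM:flow}
Consider a layered network with block matrices $\bar{\mb H}_m$ over a finite field. Let $(d_{k,1})_k$ and $(d_{k,M+1})_k$ be nonnegative integer vectors, each with sum $N$. Assume that every cut satisfies
\begin{equation}\label{EQ:flow}
\bar c(\Omega)\geq\sum_{k\in\Omega_1}d_{k,1}+\sum_{k\notin\Omega_{M+1}}d_{k,M+1}-N.
\end{equation}
Then there are nonnegative integers $d_{i,m}$, $2\leq m\leq M$, such that each $\bar{\mb H}_m$ has an invertible $N\times N$ submatrix with $d_{i,m}$ columns from Tx $i$ and $d_{j,m+1}$ rows from Rx $j$.
\end{lemma}

Take $d_{k,1}=d_{k,M+1}=d_k$. The right side of (\ref{EQ:flow}) is at most $\sum_{k\in\Omega_1\setminus\Omega_{M+1}}d_k\leq(1-\delta)nc(\Omega)$. So (\ref{EQ:flow}) is trivial when $c(\Omega)=0$, and otherwise follows from (\ref{EQ:frame}) for large $n$. We call $d_{i,m}$ the \emph{load} of node $i$ in layer $m$. Selecting the columns and rows gives block-diagonal matrices $\mb T_m$ and $\mb S_m$, with one rectangular block per node, such that $\mb S_m\bar{\mb H}_m\mb T_m$ is an invertible $N\times N$ matrix.

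\subsubsection{Choice of precoders}
Call Tx $i$ of hop $m$ \emph{heavy} if $d_{i,m}\geq\nu_m/K_m$, and \emph{light} otherwise. We replace $\mb T_m$ by a block-diagonal matrix of the same shape over $\bar\F_2$ for which $\mb A_m=\bar{\mb H}_m\mb T_m$ has the following properties.
\begin{enumerate}
\item[(a)] $\mb G_m=\mb S_m\mb A_m$ is invertible.
\item[(b)] For every heavy $i$ and every $j$, $\rank(\mb A_m)_{ji}\geq\nu_m/K_m$.
\item[(c)] For every $j$, the blocks $(\mb A_m)_{ji}$ of the light Txs, placed side by side, have full column rank.
\end{enumerate}
These are finitely many open conditions on $\mb T_m$, so it suffices to satisfy each one separately. The original $\mb T_m$ satisfies (a). For given $i$ and $j$, the rank in (b) can be made at least $\min\{d_{i,m},\nu_m\}$. For (c) with a given $j$, note that the light Txs hold at most $\nu_m$ symbols in total, while each link to $j$ is on in at least $\nu_m$ channel uses. We can therefore assign to each of these symbols its own channel use in which its link to $j$ is on.

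Fix such precoders. Their entries lie in a finite field, and from now on $\F_Q$ is an extension of that field.

\subsubsection{Random mixing at the nodes}
Before precoding, each node multiplies its symbols by a random invertible matrix. The analysis leads to equations that contain both this matrix and its inverse.

\begin{lemma}\label{LEM:inverse}
Let $\mb L$ be uniform on $\GL_d(\F_Q)$. Let $\mb A,\mb B,\mb C,\mb D,\mb E$ be fixed matrices of compatible sizes, with $\rank\mb A=\alpha\geq1$ and $\rank\mb B=\beta\geq1$. Then
\[
\Pr(\mb A\mb L\mb B+\mb C\mb L^{-1}\mb D=\mb E)\leq3^d\,Q^{-(\alpha-1)\beta/8}.
\]
\end{lemma}
\begin{IEEEproof}
Note that $\alpha,\beta\leq d$. We reveal $\mb L$ in $\lceil\beta/4\rceil$ rounds. At the start of a round, $\mb L$ is known on a subspace $\mc U$ and is uniform among the invertible maps that agree with this knowledge. Each round adds at most two dimensions to $\mc U$, so
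\[
u:=\dim\mc U\leq2(\lceil\beta/4\rceil-1)\leq(\beta-1)/2.
\]
Since $u<\beta$, we can choose a vector $\mb e$ with $\mb b=\mb B\mb e\notin\mc U$. Reveal $\mb v=\mb L^{-1}\mb D\mb e$, and then $\mb L\mb b$. The matrix equation implies
\begin{equation}\label{EQ:round}
\mb A\mb L\mb b=\mb E\mb e-\mb C\mb v.
\end{equation}

First consider the event $\mb b\in\mc U+\langle\mb v\rangle$. It requires $\mb v\in(\mc U+\langle\mb b\rangle)\setminus\mc U$, which is impossible if $\mb D\mb e\in\mb L\mc U$. If $\mb D\mb e\notin\mb L\mc U$, then $\mb v$ is uniform outside $\mc U$. So this event has probability at most
\[
\frac{Q^{u+1}-Q^u}{Q^d-Q^u}\leq Q^{u+1-d}\leq Q^{-(d-1)/2}\leq Q^{-(\alpha-1)/2}.
\]
If it does not occur, then $\mb L\mb b$ is uniform outside the proper subspace $\mb L(\mc U+\langle\mb v\rangle)$. In that case (\ref{EQ:round}) has probability at most $Q^{d-\alpha}/(Q^d-Q^{d-1})\leq2Q^{-\alpha}$.

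Thus, given the earlier rounds, (\ref{EQ:round}) holds with probability at most $3Q^{-(\alpha-1)/2}$. Multiplying over the rounds proves the lemma.
\end{IEEEproof}

Let $\mb L_m$ be block diagonal, with independent blocks uniform on $\GL_{d_{i,m}}(\F_Q)$. We say that an $N\times N$ matrix $\mb\Lambda$ \emph{survives hop $m$} if
\begin{align}
\mb\Lambda_{ii}&=\mb 0\quad\text{for every Tx }i,\label{EQ:surv1}\\
\big(\mb A_m\mb L_m\mb\Lambda\mb L_m^{-1}\mb G_m^{-1}\big)_{jj}&=\mb 0\quad\text{for every Rx }j.\label{EQ:surv2}
\end{align}
In (\ref{EQ:surv1}), rows and columns are partitioned by the loads of layer $m$. In (\ref{EQ:surv2}), the rows are partitioned by Rx, and the columns by the loads of layer $m+1$. We will see that these conditions describe a linear functional of the transfer matrix that the nodes of hop $m$ cannot change to first order. Put
\begin{equation}\label{EQ:gamma}
\gamma_m=\max\Big\{0,\ \frac{\nu_m/K_m-1}{8K_mK_{m+1}}\Big\}\geq\frac{n\epsilon_m}{8K_m^2K_{m+1}}-O(1).
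\end{equation}

\begin{lemma}\label{LEM:survive}
A fixed matrix $\mb\Lambda$ over $\F_Q$ of rank $r\geq1$ survives hop $m$ with probability at most $K_{\max}^2\,3^N\,Q^{-\gamma_mr}$.
\end{lemma}
\begin{IEEEproof}
We may assume that $\gamma_m>0$ and that (\ref{EQ:surv1}) holds. Drop the index $m$ from the matrices, and write $\mb L_{ii}$ for the blocks of $\mb L$. The matrix $\mb\Gamma=\mb\Lambda\mb L^{-1}\mb G^{-1}$ has rank $r$, and (\ref{EQ:surv2}) reads
\begin{equation}\label{EQ:rxj}
\sum_i\mb A_{ji}\mb L_{ii}\mb\Gamma_{ij}=\mb 0,\qquad\text{where }\ \mb\Gamma_{ij}=\sum_{b\neq i}\mb\Lambda_{ib}\mb L_{bb}^{-1}(\mb G^{-1})_{bj}.
\end{equation}

Suppose that (\ref{EQ:rxj}) holds for every $j$. If a vector is annihilated by $\mb\Gamma_{aj}$ for all heavy $a$, then by (c) it is annihilated by $\mb\Gamma_{ij}$ for all light $i$ as well. The $j$-th block column of $\mb\Gamma$ therefore has rank at most $\sum_{a\text{ heavy}}\rank\mb\Gamma_{aj}$. Summing over $j$, we find a heavy Tx $a$ and an Rx $j$ with
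\begin{equation}\label{EQ:big}
\rank\mb\Gamma_{aj}\geq\frac{r}{K_mK_{m+1}}.
\end{equation}

Now fix any heavy $a$ and any $j$, and condition on all blocks of $\mb L$ except $\mb L_{aa}$. The formula in (\ref{EQ:rxj}) shows that $\mb\Gamma_{aj}$ is then determined. The equation of Rx $j$ takes the form
\[
\mb A_{ja}\mb L_{aa}\mb\Gamma_{aj}+\Big(\sum_{i\neq a}\mb A_{ji}\mb L_{ii}\mb\Lambda_{ia}\Big)\mb L_{aa}^{-1}(\mb G^{-1})_{aj}=\mb E,
\]
where $\mb E$ does not depend on $\mb L_{aa}$. By (b) and Lemma \ref{LEM:inverse}, this equation and (\ref{EQ:big}) hold together with probability at most $3^NQ^{-\gamma_mr}$. A union bound over $(a,j)$ completes the proof.
\end{IEEEproof}

\subsubsection{Attainable transfer matrices}
Consider a run of $h$ consecutive hops, renumbered $1,\dots,h$. Local operations realize the transfer matrix
\begin{equation}\label{EQ:Phi}
\mb\Phi=(\mb S'_h\mb A_h\mb L_h)\cdots(\mb S'_1\mb A_1\mb L_1)
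\end{equation}
for arbitrary block-diagonal $\mb L_m$ and $\mb S'_m$, where $\mb S'_m$ has the same shape as $\mb S_m$.

\begin{lemma}\label{LEM:dominant}
If $\sum_{m=1}^h\gamma_m>2N$, then the values of (\ref{EQ:Phi}) over $\bar\F_2$ include a nonempty open subset of $\GL_N(\bar\F_2)$.
\end{lemma}
\begin{IEEEproof}
A polynomial map between affine spaces whose differential is surjective at one point is dominant, and the image of a dominant map contains a nonempty open set \cite[Ch.~AG]{Borel}. So it suffices to find one such point. We take $\mb S'_m=\mb S_m$ and draw the $\mb L_m$ independently over $\F_Q$ as above. Let $\mb F_1=\mb I$ and $\mb F_{m+1}=\mb G_m\mb L_m\mb F_m$, so that $\mb\Phi=\mb F_{h+1}$ is invertible.

If the differential at this point is not surjective, then some nonzero $\mb\Lambda\in\F_Q^{N\times N}$ satisfies
\begin{equation}\label{EQ:annihilate}
\tr(\mb\Lambda\mb\Phi^{-1}\,\mathrm d\mb\Phi)=0\quad\text{in every direction}.
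\end{equation}
Put $\mb\Lambda_m=\mb F_m\mb\Lambda\mb F_m^{-1}$, and let $\mb\Delta$ denote any block-diagonal matrix of the appropriate shape. The direction $\mathrm d\mb L_m=\mb L_m\mb\Delta$ gives $\mb\Phi^{-1}\mathrm d\mb\Phi=\mb F_m^{-1}\mb\Delta\mb F_m$, and hence
\[
\tr(\mb\Delta\mb\Lambda_m)=0.
\]
The direction $\mathrm d\mb S'_m=\mb\Delta$ gives $\mb\Phi^{-1}\mathrm d\mb\Phi=\mb F_{m+1}^{-1}\mb\Delta\mb A_m\mb L_m\mb F_m$, and hence
\[
\tr\big(\mb\Delta\mb A_m\mb L_m\mb\Lambda_m\mb L_m^{-1}\mb G_m^{-1}\big)=0.
\]
Since $\mb\Delta$ is arbitrary, $\mb\Lambda_m$ survives hop $m$ for every $m$.

Fix $\mb\Lambda$ of rank $r$. Then $\mb\Lambda_m$ has rank $r$ and depends only on $\mb L_1,\dots,\mb L_{m-1}$, so Lemma \ref{LEM:survive} applies conditionally at each hop in turn. There are at most $Q^{2Nr}$ matrices of rank $r$. The probability that some nonzero $\mb\Lambda$ satisfies (\ref{EQ:annihilate}) is therefore at most
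\[
\big(K_{\max}^2\,3^N\big)^h\sum_{r=1}^NQ^{\,r(2N-\sum_m\gamma_m)}.
\]
With $n$ fixed, this is less than one for large $Q$.
\end{IEEEproof}

Both $N$ and the $\gamma_m$ grow linearly in $n$. This is why a fixed number of hops serves frames of every length.

\section{Capacity Region}
We now assemble the schemes, beginning with the main result.

\begin{theorem}\label{THM:deep}
Consider a network with arbitrary layer sizes and arbitrary link probabilities $p_{j,i,m}\in[0,1]$. If
\begin{equation}\label{EQ:deep}
\sum_{m=1}^M\frac{\epsilon_m}{K_m^2K_{m+1}}\geq32K_{\min}+1,
\end{equation}
then $\mc C=\Rcut$.
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{THM:cut}, only achievability is needed. Fix a nonzero $R\in\Rcut$ and $\delta\in(0,1)$, and use the construction of Section \ref{SEC:general}. The cuts between layers give $\Rsum\leq K_{\min}$, so $N\leq(1-\delta)nK_{\min}$.

Each term in (\ref{EQ:deep}) is at most one. We can therefore split the hops into an initial run and a final run, each contributing at least $16K_{\min}$ to the sum. By (\ref{EQ:gamma}), for large $n$ each run satisfies
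\[
\sum_m\gamma_m\geq2nK_{\min}-O(1)>2N.
\]
By Lemma \ref{LEM:dominant}, the two runs realize all matrices in nonempty open subsets $\mc O_1$ and $\mc O_2$ of $\GL_N(\bar\F_2)$, respectively.

We finish with a standard argument for algebraic groups \cite{Borel}. The set $\mc O_2^{-1}$ is also nonempty and open, and $\GL_N$ is irreducible, so $\mc O_1$ meets $\mc O_2^{-1}$. Hence there are $\mb\Phi_1\in\mc O_1$ and $\mb\Phi_2\in\mc O_2$ with $\mb\Phi_2\mb\Phi_1=\mb I$. The finitely many coefficients that realize them lie in one finite field.

Let each source apply its block of $\mb T_1\mb L_1$, each relay in layer $m$ its block of $\mb T_m\mb L_m\mb S'_{m-1}$, and each destination its block of $\mb S'_M$. The end-to-end matrix is $\mb I$, and the first and last layers both have loads $d_1,\dots,d_K$. So destination $k$ obtains exactly the $d_k$ symbols of source $k$. Lemma \ref{LEM:frame} gives $(d_1/n,\dots,d_K/n)\in\mc C$. Letting $n\to\infty$ and $\delta\to0$, we obtain $R\in\mc C$.
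\end{IEEEproof}

Condition (\ref{EQ:deep}) asks only for enough fully connected hops. The other hops may have missing links and any size.

\begin{corollary}\label{CO:deep}
If $p_{j,i,m}\geq\epsilon>0$ for all links and $M\geq33K_{\min}K_{\max}^3/\epsilon$, then $\mc C=\Rcut$. If in addition $p_{j,i,m}=p_m$, then $\mc C$ is given by (\ref{EQ:explicit}), and the sum capacity is $\min_m\E\rank\mb H_m$.
\end{corollary}
\begin{IEEEproof}
The sum in (\ref{EQ:deep}) is at least $M\epsilon/K_{\max}^3\geq33K_{\min}$. Apply Theorem \ref{THM:deep} and Lemma \ref{LEM:explicit}.
\end{IEEEproof}

For uniform channels, every multihop network meets the cut-set bound.

\begin{theorem}\label{THM:uniform}
Consider a network with $M\geq2$, arbitrary layer sizes, and $p_{j,i,m}=1/2$. Let $L=\min\{K_2,K_M\}$. Then $\mc C$ is the set of $R\geq0$ with
\begin{equation}\label{EQ:uniform}
\Rsum\leq C^*=\min_m\rho_{1/2}(K_m,K_{m+1}),\qquad R(\mc S)\leq\rho_{1/2}(|\mc S|,L)\quad\text{for all }\mc S.
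\end{equation}
In particular, the sum capacity is $C^*$.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{LEM:explicit}, (\ref{EQ:uniform}) describes $\Rcut$. Since $\mc C$ is closed, it suffices to achieve each $R$ in this set with $\Rsum<C^*$.

We declare two or three hops \emph{active} and define an integer $J$ as follows.
\begin{itemize}
\item If $M$ is even, hops $1$ and $M$ are active, and $J=K$.
\item If $M$ is odd and $K_2\leq K_M$, hops $1,2,M$ are active, and $J=\min\{K,K_3\}$.
\item If $M$ is odd and $K_2>K_M$, hops $1,M-1,M$ are active, and $J=\min\{K,K_{M-1}\}$.
\end{itemize}
Up to transposition, every active hop contains an $L\times J$ submatrix. Moreover, $R(\mc S)\leq\rho_{1/2}(\min\{|\mc S|,J\},L)$ for all $\mc S$. This is immediate if $|\mc S|\leq J$. If $|\mc S|>J$, then $J<K$, so $\rho_{1/2}(J,L)$ is the average rank of the middle active hop and is at least $C^*$.

The plan for the active hops is as follows. Draw $\mc A$ as in Lemma \ref{LEM:modes}(ii), and let $r$ be its size. Use $\mc A$ as the tuple of both the sources and the destinations. In each relay layer that belongs to an active hop, draw an independent uniform $r$-tuple. Give each active hop except the last an independent uniform matrix in $\GL_r(\F_2)$. Give the last one the inverse of their product, which is also uniform. The mode of hop $1$ is supported by Lemma \ref{LEM:modes}(ii), that of hop $M$ by its reversal, and that of the middle active hop by Lemma \ref{LEM:modes}(i).

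The inactive hops, if any, form a run of even length from some layer $m$ to some layer $m'$. By Lemma \ref{LEM:pipes}(i), they provide pipes of total rate $C^*$. Use these to pass the $s$-th symbol of the tuple in layer $m$ to the $s$-th node of the tuple in layer $m'$. Since $\E r=\Rsum<C^*$, each pipe carries at most $n\Rsum/(K_mK_{m'})$ symbols, which it can accommodate for large $n$.

Every outcome now has end-to-end matrix $\mb I$ and delivers one symbol to each session in $\mc A$. Session $k$ thus receives $nR_k-O(1)$ symbols, and Lemma \ref{LEM:frame} gives $R\in\mc C$.
\end{IEEEproof}

For example, the $2$-$4$-$3$-$3$-$4$-$2$ network has no minimum-dimensional bottleneck-hop. With uniform channels, its capacity region is $R_1,R_2\leq15/16$ and $R_1+R_2\leq465/256$.

For layers of equal size and a common $p$, the depth in Corollary \ref{CO:deep} can be lowered to a linear function of $K$ that does not depend on $p$.

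\begin{theorem}\label{THM:equal}
Consider a network with $K$ nodes in every layer, $p_{j,i,m}=p$, and $M\geq4K+6$. Then $\mc C$ is the set of $R\geq0$ with $R(\mc S)\leq\rho_p(|\mc S|,K)$ for all $\mc S$. In particular, the sum capacity is $\rho_p(K,K)$.
\end{theorem}
\begin{IEEEproof}
This set is $\Rcut$ by Lemma \ref{LEM:explicit}, and we may again assume that $\Rsum<\rho_p(K,K)$. Let $K'\in\{K,K+1\}$ be odd, and put $h=M-4K'-1\geq1$.

Draw the mode of hop $1$ from Lemma \ref{LEM:modes}(ii) with $J=L=K$. Let $\mc A$ be its source tuple and $r$ its size. Given $\mc A$, draw a reversed mode for hop $M$ with destination tuple $\mc A$. For hops $2,\dots,h$, use modes of size $r$ from Lemma \ref{LEM:modes}(i), each starting at the receive tuple of the preceding hop. This is possible because that tuple is uniform given $r$. Write $\mb G_m$ for the matrix of the mode at hop $m$.

The remaining $4K'$ hops form two runs of length $2K'$. By Lemma \ref{LEM:pipes}(ii), each provides pipes of total rate $\rho_p(K,K)$. Let the plan also draw an independent uniform node $v$ in the layer between the runs. The first run brings the $r$ outputs of hop $h$ to $v$. Node $v$ multiplies them by $\mb G_M^{-1}(\mb G_h\cdots\mb G_1)^{-1}$, and the second run passes the results to the transmit tuple of hop $M$.

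Each pipe carries at most $n\Rsum/K^2$ symbols, and every outcome has end-to-end matrix $\mb I$. Session $k$ receives $nR_k-O(1)$ symbols, so Lemma \ref{LEM:frame} gives $R\in\mc C$.
\end{IEEEproof}

Next we show that Corollary \ref{CO:deep} and Theorem \ref{THM:equal} fail without a depth condition. The two upper bounds below are fading versions of the generalized cut-set argument of Shomorony and Avestimehr \cite{SA14}.

\begin{proposition}\label{PR:depth}
The sum capacity is strictly below the largest sum-rate in $\Rcut$ in the following cases:
\begin{enumerate}
\item[(i)] for some network with two nodes per layer and all $p_{j,i,m}\geq\epsilon$, whenever $M<1/(2\epsilon)$;
\item[(ii)] for the $K$-$K$-$K$ network with $p_{j,i,m}=p$, whenever $0<p<1/8$ and $K$ is sufficiently large.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
All entropies are conditioned on the channels.

(i) Set $p_{1,1,m}=p_{2,2,m}=1$ for all $m$, and $p_{1,2,1}=1$. The other $2M-1$ links, which we call weak, have probability $\epsilon$. A cut that separates session $k$ crosses a link from node $k$ to node $k$, so it has value at least $1$. A cut that separates both sessions either crosses such links at two different hops or contains an entire hop, so it has value at least $2-\epsilon$. Hence $(1-\epsilon/2,1-\epsilon/2)\in\Rcut$.

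Now consider the $n$ outputs of node $1$ in layer $2$, together with all symbols that cross weak links while these are on. Their entropy is at most $n+(2M-1)\epsilon n$. They determine the signals of node $1$ in every later layer, and hence $W_1$ with high probability. Subtracting the inputs of source $1$ from those $n$ outputs then gives the inputs of source $2$. With the weak-link symbols, these determine the signals of node $2$ in every layer, and hence $W_2$. By Fano's inequality, $\Rsum\leq1+(2M-1)\epsilon<2-\epsilon$.

(ii) Let $\kappa_K=K-\rho_p(K,K)$ be the average nullity. The kernel of a $K\times K$ channel has expected size
\[
\sum_{w=0}^K\binom Kw\Big(\frac{1+(1-2p)^w}{2}\Big)^K.
\]
The term $w=0$ equals $1$. For a small fixed $\eta>0$, the terms with $1\leq w\leq\eta K$ sum to at most $(1-p)^K\sum_{w\leq\eta K}\binom Kw\to0$. The other terms sum to at most $(1+(1-2p)^{\eta K})^K\to1$. Jensen's inequality gives $\kappa_K\leq1+o(1)$ as $K\to\infty$. By Lemma \ref{LEM:explicit}, the largest sum-rate in $\Rcut$ is at least $K-1-o(1)$.

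Let $X$ collect the relays' transmit sequences and $Y$ the destinations' received sequences. With $\mc S=\{1,2,3,4\}$, Fano's inequality gives
\[
n\Rsum-o(n)\leq H(X)\leq H(Y_{\mc S^c})+H(X_{\mc S}|Y_{\mc S^c})+H(X_{\mc S^c}|X_{\mc S},Y_{\mc S^c}).
\]
The first term is at most $n(K-4)$. For the second, $Y_{\mc S^c}$ determines $W_{\mc S^c}$ with high probability. Given $W_{\mc S^c}$, the sequences $X_{\mc S}$ are determined by the symbols that cross the $16$ links from sources in $\mc S$ to relays in $\mc S$. So the second term is at most $16pn+o(n)$. In the third term, $X_{\mc S^c}$ is known in each slot up to the kernel of $\mb H_2(\mc S^c,\mc S^c)$, so this term is at most $n\kappa_{K-4}$. Altogether $\Rsum\leq K-3+16p+o(1)$ as $K\to\infty$. Since $16p<2$, the claim follows.
\end{IEEEproof}

For two nodes per layer, Corollary \ref{CO:deep} and Proposition \ref{PR:depth}(i) show that the depth needed to guarantee $\mc C=\Rcut$ has order exactly $1/\epsilon$. We do not know the best dependence on $K_{\max}$. The capacity of shallow networks with non-uniform channels also remains open in general.

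\begin{remark}
The proofs of Theorems \ref{THM:cut} and \ref{THM:deep} use neither the binary alphabet nor the independence of the links within a time slot. They apply to any channel matrices over $\F_q$ that are i.i.d.\ in time, with $\epsilon_m$ the smallest probability that a link of hop $m$ is nonzero and with rates in $q$-ary units. In particular, they cover networks without fading. The proof of Theorem \ref{THM:uniform} applies unchanged to channels that are uniform on $\F_q$.
\end{remark}

\end{document}
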